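\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,array}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\AGM}{AGM}
\newcommand{\D}{\,\mathrm d}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\hfill$\square$\end{trivlist}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The fifth and sixth Ising susceptibility integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: Ising susceptibility, Bessel moments, Painlev\'e III\\
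\indent\textit{MSC 2020}: 33C10, 82B20 (Primary) 11M06, 34M55, 81T18 (Secondary)}

\begin{abstract}
Let $D_n$ be the $n$-particle integral in the critical amplitudes of the susceptibility of the planar Ising model. Closed forms have been known only for $n\le4$. We use the connection formula for the radial sinh-Gordon equation, together with integration by parts, to prove that
\begin{align*}
D_6={}&-\frac{16}{45}-\frac{4\pi^2}{9}+\frac{128\pi^4}{135}+\frac{56\zeta(3)}{9}-\frac{28\pi^2\zeta(3)}{3}-\frac{248\zeta(5)}{5}\\
&+\frac{4}{75}\int_0^\infty[K_0(t)]^6(173-52t^2)\,t\,\mathrm dt,
\end{align*}
where $K_0$ is the modified Bessel function. We also express $D_5$ through $\pi$, $\zeta(3)$, two Bessel moments and one further one-dimensional integral. The same constants suffice for all the higher odd moments of the five- and six-particle correlation functions. As a by-product, we prove an identity for nested Bessel integrals that Mashkevich and Ouvry found numerically.
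\end{abstract}

\maketitle

\section{Introduction}
For positive integers $n$ and $k$, we consider the Ising susceptibility integrals
\begin{align}
D_{n,k}:=\frac1{n!}\int_{\mathbb R^n}\frac{\prod_{i<j}\tanh^2\frac{y_i-y_j}{2}}{(\cosh y_1+\dots+\cosh y_n)^{k+1}}\D y_1\cdots\D y_n,\qquad D_n:=D_{n,1}.\label{eq:Dnk}
\end{align}
By the work of Wu--McCoy--Tracy--Barouch \cite{WMTB}, the leading amplitudes of the magnetic susceptibility of the planar Ising model, above and below the critical temperature, are proportional to the sums of $D_n/(2\pi)^n$ over odd and even $n$, respectively. Up to explicit factors, the numbers $D_{n,2k+1}$ are the Taylor coefficients of the $n$-particle part of the scaled two-point function in momentum space. If the numerator in \eqref{eq:Dnk} is replaced by $1$, one obtains $\frac{2^n}{n!\,k!}c_{n,k}$, where
\begin{align}
c_{n,k}:=\int_0^\infty[K_0(t)]^nt^k\D t,\qquad K_0(t):=\int_0^\infty e^{-t\cosh y}\D y.
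\end{align}
These Bessel moments are much better understood \cite{BBBG,BS,Zhou}.

The first four susceptibility integrals are
\begin{align}
D_1=2,\quad D_2=\frac13,\quad D_3=8+\frac{4\pi^2}{3}-27L_{-3}(2),\quad D_4=\frac{4\pi^2}{9}-\frac16-\frac{7\zeta(3)}{2},\label{eq:known}
\end{align}
where $L_{-3}(2)=\sum_{m\ge0}[(3m+1)^{-2}-(3m+2)^{-2}]$. The last two values were given by Tracy \cite{Tracy78} in 1978. Bailey--Borwein--Crandall \cite{BBC,BBCdata} took up the problem of continuing this list, and computed $D_5$ and $D_6$ to high precision. They reduced $D_5$ to a complicated triple integral, but an integer relation search did not identify it. The survey \cite[\S2]{BBBZ} reports that no reduction to one-dimensional integrals was found either. Since then, Panzer \cite{Panzer} has evaluated the companion integrals $E_n$ of \cite{BBC}, which lack the denominator in \eqref{eq:Dnk}, and Hassani--Maillard \cite{HM} have studied linear differential equations for the $n$-particle correlation functions. To our knowledge, the list \eqref{eq:known} has not been extended.

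In a different context, a sixth-order Feynman diagram for a charged particle among random magnetic vortices leads to the following combination of modified Bessel functions:
\begin{align}\begin{split}
M:={}&8\int_0^\infty t^3[K_0(t)K_1(t)]^2\int_0^t yI_1(y)K_1(y)[K_0(y)]^2\D y\D t\\
&-4\int_0^\infty t^3K_0(t)K_1(t)[I_0(t)K_1(t)-I_1(t)K_0(t)]\int_t^\infty y[K_0(y)K_1(y)]^2\D y\D t\\
&+\int_0^\infty t^3[K_0(t)]^4[K_1(t)]^2\D t.\end{split}\label{eq:M}
\end{align}
Its value was identified by an integer relation search (see also \cite{Ouvry}).

\begin{conjecture}[Mashkevich--Ouvry {\cite[(10) and (12)]{MO}}]\label{conj:MO}
We have
\begin{align}
M=\frac{c_{6,1}}{30}+\frac{c_{6,3}}{20}-\frac{31\zeta(5)}{160}.
\end{align}
\end{conjecture}

It turns out that $D_6$ and $M$ are governed by the same sum rule. For $D_5$, we need one additional constant,
\begin{align}
J:=\frac\pi2\int_3^\infty\frac{\log^2\xi+4\Li_2(-\xi)+\frac{\pi^2}{3}}{\AGM\big(\sqrt{(m+3)(m-1)^3},4\sqrt m\big)}\frac{\D m}{(m^2-1)\sqrt{m^2-4}},\label{eq:J}
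\end{align}
where $\xi\in(0,1)$ is determined by $m=\xi^{1/2}+\xi^{-1/2}$, $\Li_2$ is the dilogarithm, and $\AGM$ is the arithmetic-geometric mean. In \S\ref{sec:span}, we show that a short list of constants accounts for all the odd moments with five or six particles.

\begin{theorem}[$\mathbb Q$-linear structure of five- and six-particle integrals]\label{thm:span}
For every $k\in\Z_{\ge0}$, we have
\begin{align}
D_{5,2k+1}&\in\Span_{\Q}\{1,\pi^2,\pi^4,\zeta(3),c_{5,1},c_{5,3},J\},\label{eq:span5}\\
D_{6,2k+1}&\in\Span_{\Q}\{1,\pi^2,\pi^4,\zeta(3),\pi^2\zeta(3),\zeta(5),c_{6,1},c_{6,3}\}.\label{eq:span6}
\end{align}
\end{theorem}

The proof treats all particle numbers together. Their generating function is built from a solution of the radial sinh-Gordon equation. We integrate by parts along this solution, and read the boundary terms from the connection formula of McCoy--Tracy--Wu \cite{MTW}. The procedure is effective. In \S\ref{sec:explicit}, we carry it out for $k=0$, with the following outcome.

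\begin{theorem}[Evaluations of $D_5$, $D_6$ and $M$]\label{thm:explicit}
We have
\begin{align}
D_5={}&16+16\pi^2+\frac{12\pi^4}{5}+\frac{112\zeta(3)}{3}-\frac{2204}{15}c_{5,1}+240c_{5,3}-1152J,\label{eq:D5}\\
\begin{split}
D_6={}&-\frac{16}{45}-\frac{4\pi^2}{9}+\frac{128\pi^4}{135}+\frac{56\zeta(3)}{9}-\frac{28\pi^2\zeta(3)}{3}-\frac{248\zeta(5)}{5}\\&+\frac{692}{75}c_{6,1}-\frac{208}{75}c_{6,3}.\end{split}\label{eq:D6}
\end{align}
Moreover, Conjecture \ref{conj:MO} is true.
\end{theorem}

Since $c_{3,1}=\frac34L_{-3}(2)$ and $c_{4,1}=\frac78\zeta(3)$ \cite[\S\S3.2, 4.3]{BBBG}, the formula \eqref{eq:D6} is of the same kind as those in \eqref{eq:known}: it involves only $\pi$, zeta values and Bessel moments. The formula \eqref{eq:D5} reduces $D_5$ to one-dimensional integrals, but we do not know whether $J$ can be expressed through more familiar constants.

\section{Applications of the sinh-Gordon equation to Ising integrals}\label{sec:span}
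Throughout, we abbreviate
\begin{align}
K:=K_0(t),\qquad x:=t^2,\qquad\theta:=t\frac{\partial}{\partial t},\qquad\av f:=\int_0^\infty f(t)\,t\D t.
\end{align}
The $n$-particle correlation functions and their generating series are
\begin{align}
F_n(t):=\frac1{2^nn!}\int_{\mathbb R^n}\prod_{i<j}\tanh^2\frac{y_i-y_j}2\prod_{i=1}^ne^{-t\cosh y_i}\D y_i,\qquad\tau(t,\lambda):=1+\sum_{n=1}^\infty F_n(t)\lambda^n.
\end{align}
Integrating over $t$ first, we see that
\begin{align}
D_{n,2k+1}=\frac{2^n}{(2k+1)!}\av{x^kF_n}.\label{eq:DF}
\end{align}

Let $T$ be the operator on $L^2(0,\infty)$ with kernel $E(u)E(v)/(u+v)$, where $E(u)=e^{-t(u+1/u)/4}$. It is positive semidefinite with trace $K$, and $\|T\|\le\pi$ by Hilbert's inequality. Cauchy's determinant formula and the substitution $u_i=e^{y_i}$ show that $\tau=\det(1+\lambda T)$. For $|\lambda|<1/\pi$, we therefore have
\begin{align}
\tau=e^{q+h},\qquad q:=\sum_{n\text{ odd}}\frac{\tr T^n}{n}\lambda^n,\qquad h:=-\sum_{n\ge2\text{ even}}\frac{\tr T^n}{n}\lambda^n.
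\end{align}
Here
\[
\tr T^n=\int_{\mathbb R^n}\prod_{i=1}^n\frac{e^{-t\cosh y_i}\D y_i}{2\cosh\frac{y_i-y_{i+1}}2},\qquad y_{n+1}:=y_1,
\]
so that
\begin{align}
0<\tr T^n\le K^n,\qquad|\theta\tr T^n|\le|\theta(K^n)|.\label{eq:bounds}
\end{align}
We also put $p:=\theta q$, $g:=p^2+pq-xq^2$, and
\begin{align}
R&:=\frac{\sinh4q}{4}=q+\frac83q^3+\frac{32}{15}q^5+\cdots,\\
V&:=\frac{\cosh4q-1}{4}=2q^2+\frac83q^4+\frac{64}{45}q^6+\cdots,\\
W&:=qR-\frac V2=\frac43q^4+\frac{64}{45}q^6+\cdots.
\end{align}
The next proposition collects the known facts about $q$ and $h$ that we need.

\begin{proposition}[McCoy--Tracy--Wu \cite{MTW}]\label{prop:MTW}
For $0\le\lambda<1/\pi$, we have
\begin{align}
\theta^2q=xR,\qquad\theta^2h=-xV.\label{eq:ODE}
\end{align}
Furthermore, $q=-s\log t+\beta(s)+o(1)$ as $t\to0^+$, where
\begin{align}
s&:=\frac{\arcsin\pi\lambda}{\pi}=\lambda+\frac{\pi^2}{6}\lambda^3+\frac{3\pi^4}{40}\lambda^5+\cdots,\label{eq:s}\\
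\beta(s)&:=3s\log2+\frac12\log\frac{\Gamma(\frac12+s)}{\Gamma(\frac12-s)}=(\log2-\gamma)s-\frac{7\zeta(3)}3s^3-\frac{31\zeta(5)}5s^5-\cdots,\label{eq:beta}
\end{align}
and $\gamma$ is Euler's constant.
\end{proposition}

\begin{proof}
To fix the normalizations in \eqref{eq:ODE}, we recall a standard operator argument (cf.~\cite{BL,TW}). Replace $E(u)$ by $e^{-(au+b/u)/2}$ with $a,b>0$, and write $\widetilde E(u)=E(u)/u$. After rescaling $u$, one sees that $\det(1+\lambda T)=\tau(t,\lambda)$ with $t=2\sqrt{ab}$. On functions of $t$, we have $\partial_a\partial_b=x^{-1}\theta^2$. Set $S=\lambda(1+\lambda T)^{-1}$ and $z=(E,S\widetilde E)$. From
\[
\partial_aT=-\tfrac12E\otimes E,\qquad\partial_bT=-\tfrac12\widetilde E\otimes\widetilde E,\qquad\partial_bE=-\tfrac12\widetilde E,
\]
we get $\partial_a\log\tau=-\frac12(E,SE)$ and $\partial_b\partial_a\log\tau=\frac14[1-(1-z)^2]$. The kernel of $\widetilde E\otimes E-T$ is $v/u$ times that of $T$, so these two operators have the same Fredholm series. Hence
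\[
\tau(t,-\lambda)=\det(1+\lambda T-\lambda\widetilde E\otimes E)=(1-z)\tau(t,\lambda),
\]
which says that $1-z=e^{-2q}$. Thus $\theta^2(q+h)=\frac x4(1-e^{-4q})$. The parts of this equation that are odd and even in $\lambda$ give \eqref{eq:ODE}.

By \eqref{eq:bounds} and \eqref{eq:ODE}, the function $\psi=2q$ is the solution of $\psi''+\psi'/t=\frac12\sinh2\psi$ determined by $\psi\sim2\lambda K_0(t)$ as $t\to\infty$. The connection formula of \cite{MTW}, in the form recalled in \cite[\S1.2]{Bothner}, states that for $0\le\lambda<1/\pi$ this solution satisfies
\[
\psi=-\sigma\log t-\log\left[2^{-3\sigma}\frac{\Gamma(\frac{1-\sigma}2)}{\Gamma(\frac{1+\sigma}2)}\right]+o(1),\qquad\sigma=\frac2\pi\arcsin\pi\lambda,
\]
as $t\to0^+$. This is the second assertion, with $\sigma=2s$.
\end{proof}

Unless a value of $\lambda$ is specified, we now regard all our identities as identities of formal power series in $\lambda$, or equivalently in $s$. Integrals and limits in $t$ are taken coefficient by coefficient, and $O(s^n)$ denotes a series divisible by $s^n$. For example, $q=sK+O(s^3)$. By \eqref{eq:bounds}, each coefficient of $q$, $p$, $h$ and $\theta h$ is bounded by a power of $|\log t|$ near $t=0$, and decays exponentially as $t\to\infty$. This ensures the convergence of the integrals below, and rules out boundary terms at infinity.

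\begin{lemma}[Boundary values and a quartic sum rule]\label{lm:boundary}
Coefficient by coefficient, we have
\begin{align}
p=-s+O(t),\qquad q=-s\log t+\beta(s)+O(t),\qquad t\to0^+.\label{eq:bdry}
\end{align}
The series $\eta(t):=\int_t^\infty W(y)\,y\D y$ satisfies
\begin{align}
h-g&=\eta-\frac x2(V-2q^2)=\eta-\frac43xq^4-\frac{32}{45}xq^6+O(s^8),\label{eq:h}\\
\eta(0)=\av W&=\frac{7\zeta(3)}6s^4+\frac{62\zeta(5)}{15}s^6+O(s^8).\label{eq:W}
\end{align}
As a result,
\begin{align}
\av{q^4}=\frac{7\zeta(3)}8s^4+\left[\frac{31\zeta(5)}{10}-\frac{16}{15}c_{6,1}\right]s^6+O(s^8).\label{eq:q4}
\end{align}
\end{lemma}

\begin{proof}
First fix $\lambda\in[0,1/\pi)$. Integrating \eqref{eq:ODE} from infinity, we find
\begin{align}
p(t)=-\int_t^\infty R(y)\,y\D y,\qquad q(t)=\int_t^\infty R(y)\log\frac yt\;y\D y.\label{eq:Volterra}
\end{align}
Proposition \ref{prop:MTW} gives $R=O(t^{-4s})$ near $t=0$, with $4s<2$. So $q=-\av R\log t+\av{R\log t}+o(1)$, and a comparison with the same proposition yields
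\begin{align}
\av R=s,\qquad\av{R\log t}=\beta(s).\label{eq:R}
\end{align}
Write $R=\sum_nR_n\lambda^n$. The coefficients $R_n$ are non-negative, because those of $q$ are. Applying monotone convergence on $(0,1)$ and on $(1,\infty)$, we see that $\av{R_n}$ and $\av{R_n\log t}$ are the coefficients of $\lambda^n$ in $s$ and in $\beta(s)$. The relations \eqref{eq:Volterra} also hold for each coefficient, and $R_n=O(|\log t|^n)$ near $t=0$. This proves \eqref{eq:bdry}.

Since $\theta V=4Rp$, we have $\theta(p^2-\frac x2V)=-xV=\theta^2h$. Decay at infinity then gives $\theta h=p^2-\frac x2V$. It follows that
\[
\theta\left(p^2-\frac x2V+pq+\eta\right)=-xV+p^2+xqR-xW=\theta h,
\]
and another integration from infinity proves \eqref{eq:h}.

Let a prime denote differentiation in $s$. We have $W'=(q\cosh4q-R)q'$ and $\theta p'=xq'\cosh4q$, so $xW'=\theta(qp'-q'p)$. By \eqref{eq:bdry}, the series $qp'-q'p$ tends to $s\beta'-\beta$ as $t\to0^+$. Therefore
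\[
\av W'=\beta-s\beta'=\frac{14\zeta(3)}3s^3+\frac{124\zeta(5)}5s^5+O(s^7),
\]
which integrates to \eqref{eq:W}. Finally, $\av W=\frac43\av{q^4}+\frac{64}{45}c_{6,1}s^6+O(s^8)$, and \eqref{eq:q4} follows.
\end{proof}

\begin{remark}
The value of $\av W$ carries the same information as the constant in the short-distance asymptotics of $\tau$, which is due to Tracy \cite{Tracy91}. The computation above is a version of the action integral argument given by Bothner \cite[\S2]{Bothner}.
\end{remark}

The cubic counterpart of \eqref{eq:q4} is where the constant $J$ enters.

\begin{lemma}[A cubic sum rule]\label{lm:cubic}
We have
\begin{align}
\av{q^3}=c_{3,1}\lambda^3+8J\lambda^5+O(\lambda^7).\label{eq:q3}
\end{align}
\end{lemma}

\begin{proof}
We use two known formulae for two-loop Feynman diagrams. The first is the dispersion relation \cite[\S4.2]{BBBG}
\[
\av{J_0(\omega t)K^3}=\int_3^\infty\frac{\rho(m)\D m}{m^2+\omega^2},\qquad\rho(m):=\frac{2\pi m}{\AGM\big(\sqrt{(m+3)(m-1)^3},4\sqrt m\big)},
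\]
for $\omega\ge0$, where $J_0$ is the Bessel function of the first kind. Since $\av{J_0(\omega t)K_0(mt)}=1/(m^2+\omega^2)$ and the Hankel transform is injective, this means that $K^3=\int_3^\infty\rho(m)K_0(mt)\D m$. The second is the Davydychev--Tausk formula \cite{DT} (see also \cite[\S3.2]{BBBG}). For two unit masses and $m=\xi^{1/2}+\xi^{-1/2}$ with $0<\xi<1$, it reads
\begin{align}
\av{K^2K_0(mt)}=\frac{\log^2\xi+4\Li_2(-\xi)+\frac{\pi^2}3}{4m\sqrt{m^2-4}}.\label{eq:DT}
\end{align}

Write $q=K\lambda+q_3\lambda^3+O(\lambda^5)$. We claim that
\[
q_3=\frac83\int_3^\infty\frac{\rho(m)K_0(mt)}{m^2-1}\D m.
\]
Indeed, both sides solve $\theta^2f=x(f+\frac83K^3)$ and are $O(e^{-3t})$ at infinity, whereas no non-zero solution of $\theta^2f=xf$ decays so fast. Comparing \eqref{eq:DT} with \eqref{eq:J}, we get $\av{K^2q_3}=\frac83J$. The coefficient of $\lambda^5$ in $\av{q^3}$ is $3\av{K^2q_3}$.
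\end{proof}

We next reduce an arbitrary polynomial in $x,p,q$ to powers of $q$. Regard $x,p,q$ for the moment as indeterminates. Let $\mathcal P_n$ be the space of forms of degree $n$ in $p$ and $q$ with coefficients in $\Q[x]$, and define a derivation
\begin{align}
\delta:=2x\partial_x+p\partial_q+xq\partial_p.
\end{align}
It preserves each $\mathcal P_n$, and it acts as $\theta$ when $q$ solves the Bessel equation $\theta^2q=xq$ and $p=\theta q$. Along the solution of \eqref{eq:ODE}, we have instead
\begin{align}
\theta\Phi=\delta\Phi+x(R-q)\partial_p\Phi.\label{eq:theta}
\end{align}
For $q=K$, the next lemma implies that all the moments $c_{n,2k+1}$ are spanned by $1$ and the first $\lfloor(n-1)/2\rfloor$ of them. That statement is known: see Zhou \cite[Theorems 1.2 and 2.1]{Zhou}, who supplements the Borwein--Salvy recursion \cite{BS} with an inhomogeneous sum rule, and also \cite[\S3]{MO}. We need the reduction as a polynomial identity, so that we can keep track of the last term in \eqref{eq:theta}.

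\begin{lemma}[Reduction by parts]\label{lm:reduce}
Let $n\ge1$ and $A\in\mathcal P_n$. There are $\Phi\in\mathcal P_n$, $\mu\in\Q$ and $f\in\Q[x]$ such that
\begin{align}
xA=\delta\Phi+xfq^n,\qquad\Phi|_{x=0}=\mu p^n,\qquad\deg f<\lfloor(n-1)/2\rfloor.\label{eq:reduce}
\end{align}
In particular, $f=0$ when $n\le2$. Along the solution of \eqref{eq:ODE}, we have
\begin{align}
\av A&=-\mu(-s)^n+\av{fq^n}-\av{(R-q)\partial_p\Phi},\label{eq:parts}\\
\av{\eta A}&=-\mu(-s)^n\av W+\av{W\Phi}+O(s^{n+6}),\qquad n\in\{1,2\}.\label{eq:parts_eta}
\end{align}
\end{lemma}

\begin{proof}
Write $A=\sum_{j=0}^na_jp^jq^{n-j}$ and $\Phi=\sum_{j=0}^n\phi_jp^jq^{n-j}$, and put $\phi_{n+1}=0$. With primes now denoting derivatives in $x$, the first identity in \eqref{eq:reduce} is equivalent to
\begin{align}
2x\phi_j'+(n-j+1)\phi_{j-1}+(j+1)x\phi_{j+1}&=xa_j,\qquad j\in\Z\cap[1,n],\label{eq:rec}\\
2x\phi_0'+x\phi_1&=x(a_0-f).\label{eq:rec0}
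\end{align}
Any choice of $\phi_n\in\Q[x]$ determines $\phi_{n-1},\dots,\phi_0\in x\Q[x]$ through \eqref{eq:rec}, and then $f\in\Q[x]$ through \eqref{eq:rec0}. The second identity in \eqref{eq:reduce} holds with $\mu=\phi_n(0)$. To lower the degree of $f$ into the required range, it suffices by linearity to prove the following: for $A=0$ and $\phi_n=x^k$ with $k\ge0$, the degree of $f$ is exactly $k+\lfloor(n-1)/2\rfloor$.

In this situation, induction on \eqref{eq:rec} shows that $\deg\phi_{n-2i-1}\le k+i$, and that $\phi_{n-2i}$ has leading term $(-1)^i\kappa_ix^{k+i}$ with $\kappa_i>0$. If $n=2m+1$, then $f=-2\phi_0'-\phi_1$ has degree $k+m$, as required. If $n=2m$, then $\deg f\le k+m-1$. Define positive numbers $w_0,\dots,w_m$ by $w_0=1$ and $(n-2i-1)w_{i+1}=(2i+1)w_i$. Multiply the equation with index $j=2i$ by $(-x)^iw_i$, using \eqref{eq:rec0} for $i=0$, and sum over $i$. The $\phi_j$ with odd $j$ cancel, leaving
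\[
f=-2\sum_{i=0}^m(-x)^iw_i\phi_{2i}'.
\]
The coefficient of $x^{k+m-1}$ on the right is $-2(-1)^m\sum_{i=0}^mw_i\kappa_{m-i}(k+m-i)$, which is not zero. This proves \eqref{eq:reduce}.

By \eqref{eq:bdry}, the series $\Phi$ tends to $\mu(-s)^n$ as $t\to0^+$. Integrating \eqref{eq:theta} against $\mathrm dt/t$, we obtain \eqref{eq:parts}. If we multiply by $\eta$ first, and integrate by parts using $\theta\eta=-xW$, we obtain \eqref{eq:parts_eta}, because $\eta(R-q)\partial_p\Phi=O(s^{n+6})$.
\end{proof}

We also record two direct consequences of integration by parts, valid for $k,n\in\Z_{\ge0}$:
\begin{align}
\av{x^k\eta}=\frac{\av{x^{k+1}W}}{2k+2},\qquad\av{x^kpq^n}=-\frac{2k+2}{n+1}\av{x^kq^{n+1}}.\label{eq:easy}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:span}]
We work modulo $s^7$. Every element of $\mathcal P_n$ is $O(s^n)$, and $\eta=O(s^4)$. Hence \eqref{eq:h} gives
\[
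\tau-1=e^{q+h}-1=B+\eta\left(1+q+g+\frac{q^2}2\right)+O(s^7)
\]
for some $B\in\mathcal P_1\oplus\dots\oplus\mathcal P_6$. Multiply by $x^k$ and integrate. We remove $\eta$ by the first formula in \eqref{eq:easy}, and by \eqref{eq:parts_eta} with $A=x^kq$ and with $A=x^k(g+\frac12q^2)$. In view of \eqref{eq:W}, this leads to
\[
\av{x^k(\tau-1)}=\zeta(3)(r_5s^5+r_6s^6)+\av{\smash{\widetilde B}}+O(s^7),
\]
where $r_5,r_6\in\Q$ and $\widetilde B\in\mathcal P_1\oplus\dots\oplus\mathcal P_6$.

The last term of \eqref{eq:parts} only involves forms of degree at least $n+2$. We may therefore apply \eqref{eq:parts} in degrees $1,2,\dots,6$ in turn. It follows that $\av{x^k(\tau-1)}$ is congruent modulo $s^7$ to a $\Q$-linear combination of
\begin{align}
&s,\ s^3,\ s^5,\ \zeta(3)s^5,\ \av{q^3},\ \av{q^5},\ \av{xq^5},\label{eq:oddlist}\\
&s^2,\ s^4,\ s^6,\ \zeta(3)s^6,\ \av{q^4},\ \av{q^6},\ \av{xq^6}.\label{eq:evenlist}
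\end{align}
The series in \eqref{eq:oddlist} are odd in $\lambda$, and those in \eqref{eq:evenlist} are even. We have $\av{x^jq^n}=c_{n,2j+1}\lambda^n+O(\lambda^{n+2})$. Together with \eqref{eq:s} and \eqref{eq:q3}, this shows that the coefficients of $\lambda^5$ in \eqref{eq:oddlist} lie in the space \eqref{eq:span5}. Together with \eqref{eq:s} and \eqref{eq:q4}, it shows that the coefficients of $\lambda^6$ in \eqref{eq:evenlist} lie in the space \eqref{eq:span6}. The theorem now follows from \eqref{eq:DF}.
\end{proof}

\section{Explicit primitives and closed forms}\label{sec:explicit}
To prove Theorem \ref{thm:explicit}, we integrate the odd part $e^h\sinh q$ and the even part $e^h\cosh q-1$ of $\tau-1$ separately. Five forms $A_n\in\mathcal P_n$, $n\in\Z\cap[2,6]$, will arise. Table \ref{tab:forms} lists their coefficients, along with those of forms $\Phi_n$ that solve \eqref{eq:reduce}. Its entries can be checked by substitution into \eqref{eq:rec}, after which \eqref{eq:rec0} gives
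\begin{align}
f_2=0,\quad f_3=-\frac92,\quad f_4=-\frac14,\quad f_5=-\frac{551}{120}+\frac{15}2x,\quad f_6=-\frac{49}{400}-\frac{13}{300}x.\label{eq:fn}
\end{align}

\begin{table}[t]
\caption{Coefficients of $A_n=\sum_ja_jp^jq^{n-j}$ and $\Phi_n=\sum_j\phi_jp^jq^{n-j}$, which satisfy $xA_n=\delta\Phi_n+xf_nq^n$}\label{tab:forms}
\begin{small}\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c|c|l|l}\hline\hline
n&j&a_j&\phi_j\\\hline
2&2&1&-\frac1{12}+\frac13x\\
&1&1&\frac13x\\
&0&\frac12-x&\frac14x-\frac13x^2\\\hline
3&3&0&1\\
&2&1&0\\
&1&1&-x\\
&0&-\frac52-x&x\\\hline
4&4&\frac12&\frac1{96}+\frac18x\\
&3&1&\frac14x\\
&2&1-x&\frac{11}{48}x-\frac14x^2\\
&1&\frac12-x&\frac{13}{72}x-\frac14x^2\\
&0&-\frac{13}{72}-\frac5{18}x+\frac12x^2&\frac5{144}x-\frac{11}{96}x^2+\frac18x^3\\\hline
5&5&0&\frac12\\
&4&\frac12&0\\
&3&1&-x\\
&2&-\frac{22}3-x&x\\
&1&\frac32-x&-\frac73x+\frac12x^2\\
&0&-\frac{17}8+\frac76x+\frac12x^2&\frac{37}{30}x-x^2\\\hline
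6&6&\frac16&\frac1{180}+\frac1{30}x\\
&5&\frac12&\frac1{10}x\\
&4&\frac34-\frac12x&\frac2{15}x-\frac1{10}x^2\\
&3&\frac59-\frac73x&\frac{29}{180}x-\frac15x^2\\
&2&\frac{13}{72}-\frac{35}9x+\frac12x^2&\frac7{120}x-\frac{31}{60}x^2+\frac1{10}x^3\\
&1&\frac1{24}-\frac{47}{18}x+\frac{11}6x^2&\frac{23}{1800}x-\frac{83}{180}x^2+\frac1{10}x^3\\
&0&-\frac{253}{2160}-\frac{223}{360}x+\frac{65}{36}x^2-\frac16x^3&\frac{29}{10800}x-\frac{53}{360}x^2+\frac{17}{45}x^3-\frac1{30}x^4\\\hline\hline
\end{array}
\]
\end{small}
\end{table}

\subsection{Odd forms and the five-particle integral}
We begin with the odd part, which belongs to the high-temperature phase.

\begin{theorem}[Odd particle numbers through order five]\label{thm:odd}
We have
\begin{align}
\av{e^h\sinh q}=s+s^3-\frac92\av{q^3}+\left[\frac12+\frac{7\zeta(3)}6-\frac{551}{120}c_{5,1}+\frac{15}2c_{5,3}\right]s^5+O(s^7),\label{eq:odd}
\end{align}
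which entails \eqref{eq:D5}.
\end{theorem}

\begin{proof}
The congruences in this proof are modulo $s^7$. We start from
\[
e^h\sinh q\equiv q+\left(gq+\frac{q^3}6\right)+(h-g)q+\left(\frac{g^2q}2+\frac{gq^3}6+\frac{q^5}{120}\right).
\]
By \eqref{eq:R}, we have $\av q\equiv s-\av{\frac83q^3+\frac{32}{15}q^5}$. Since $xq=\delta p$, the formulae \eqref{eq:h}, \eqref{eq:W} and \eqref{eq:parts_eta} give
\[
\av{(h-g)q}\equiv\frac{7\zeta(3)}6s^5+\frac43\av{pq^4-xq^5}.
\]
The cubic terms collected so far add up to $A_3:=gq-\frac52q^3$. With $\Phi_3=p^3-xpq^2+xq^3$ from Table \ref{tab:forms}, the formula \eqref{eq:parts} becomes
\[
\av{A_3}\equiv s^3-\frac92\av{q^3}-\frac83\av{3p^2q^3-xq^5}.
\]
All the quintic terms add up to
\[
A_5:=\frac{g^2q}2+\frac{gq^3}6-\frac{17}8q^5+\frac43pq^4+\frac43xq^5-8p^2q^3.
\]
By Table \ref{tab:forms}, \eqref{eq:parts} and \eqref{eq:fn}, we have $\av{A_5}\equiv\left(\frac12-\frac{551}{120}c_{5,1}+\frac{15}2c_{5,3}\right)s^5$. This proves \eqref{eq:odd}.

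The coefficients of $\lambda^5$ in $s$, $s^3$ and $\av{q^3}$ are $\frac{3\pi^4}{40}$, $\frac{\pi^2}2$ and $8J$, respectively. By \eqref{eq:DF}, the coefficient of $\lambda^5$ on the left-hand side of \eqref{eq:odd} is $D_5/32$. Hence \eqref{eq:D5} holds.
\end{proof}

\subsection{Even forms and six-Bessel sum rules}
For the even part, the place of $\av{q^3}$ is taken by $\av{q^4}$, which we evaluated in \eqref{eq:q4}. This is why no constant like $J$ appears in $D_6$.

\begin{theorem}[Even particle numbers through order six]\label{thm:even}
We have
\begin{align}\begin{split}
\av{e^h\cosh q-1}={}&\frac{s^2}{12}-\left[\frac1{96}+\frac{7\zeta(3)}{32}\right]s^4\\
&+\left[-\frac1{180}+\frac{7\zeta(3)}{72}-\frac{31\zeta(5)}{40}+\frac{173}{1200}c_{6,1}-\frac{13}{300}c_{6,3}\right]s^6+O(s^8),\end{split}\label{eq:even}
\end{align}
which entails \eqref{eq:D6}.
\end{theorem}

\begin{proof}
The congruences in this proof are modulo $s^8$. Put
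\[
A_2:=g+\frac{q^2}2,\qquad Q_4:=\frac{g^2}2+\frac{gq^2}2+\frac{q^4}{24},\qquad Q_6:=\frac{g^3}6+\frac{g^2q^2}4+\frac{gq^4}{24}+\frac{q^6}{720}.
\]
Since $h-g=O(s^4)$, we have
\begin{align}
e^h\cosh q-1\equiv A_2+(h-g)+(h-g)A_2+Q_4+Q_6.\label{eq:split}
\end{align}
According to Table \ref{tab:forms},
\[
\Phi_2=\frac x3A_2-\frac{p^2-xq^2}{12},\qquad\partial_p\Phi_2=\frac{4x-1}6p+\frac x3q.
\]
Applying \eqref{eq:parts}, and then the second formula in \eqref{eq:easy}, we get
\[
\av{A_2}\equiv\frac{s^2}{12}+\frac29\av{(4x-1)q^4}+\frac{16}{135}\av{(2x-1)q^6}.
\]
By \eqref{eq:h} and the first formula in \eqref{eq:easy},
\[
\av{h-g}\equiv-\frac23\av{xq^4}.
\]
By \eqref{eq:h}, \eqref{eq:W} and \eqref{eq:parts_eta},
\[
\av{(h-g)A_2}\equiv\frac{s^2}{12}\av W+\frac43\av{q^4(\Phi_2-xA_2)}\equiv\frac{7\zeta(3)}{72}s^6-\frac19\av{q^4(8xA_2+p^2-xq^2)}.
\]
The quartic terms in the integral of \eqref{eq:split} now add up to $A_4:=Q_4+\frac29(x-1)q^4$. For this form, Table \ref{tab:forms} and \eqref{eq:parts} give
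\[
\av{A_4}\equiv-\frac{s^4}{96}-\frac14\av{q^4}-\frac83\av{q^3\partial_p\Phi_4},
\]
where
\[
\partial_p\Phi_4=\left(\frac1{24}+\frac x2\right)p^3+\frac{3x}4p^2q+\left(\frac{11x}{24}-\frac{x^2}2\right)pq^2+\left(\frac{13x}{72}-\frac{x^2}4\right)q^3.
\]
All the sextic terms add up to
\[
A_6:=Q_6+\frac{16}{135}(2x-1)q^6-\frac19q^4(8xA_2+p^2-xq^2)-\frac83q^3\partial_p\Phi_4.
\]
Its expansion is the last block of Table \ref{tab:forms}, so \eqref{eq:parts} and \eqref{eq:fn} give
\[
\av{A_6}\equiv-\left(\frac1{180}+\frac{49}{400}c_{6,1}+\frac{13}{300}c_{6,3}\right)s^6.
\]
Altogether,
\[
\av{e^h\cosh q-1}\equiv\frac{s^2}{12}-\frac{s^4}{96}-\frac14\av{q^4}+\frac{7\zeta(3)}{72}s^6+\av{A_6},
\]
and \eqref{eq:q4} turns this into \eqref{eq:even}.

The coefficients of $\lambda^6$ in $s^2$ and $s^4$ are $\frac{8\pi^4}{45}$ and $\frac{2\pi^2}3$, respectively. By \eqref{eq:DF}, the coefficient of $\lambda^6$ on the left-hand side of \eqref{eq:even} is $D_6/64$. Hence \eqref{eq:D6} holds.
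\end{proof}

\begin{remark}
The coefficients of $\lambda,\dots,\lambda^4$ in \eqref{eq:odd} and \eqref{eq:even} reproduce \eqref{eq:known}. The new formulae can be compared with the numerical values $D_5=0.0024846057\ldots$ and $D_6=0.0004891417\ldots$ from \cite{BBC,BBCdata}. With $c_{6,1}=7.2971348515\ldots$ and $c_{6,3}=0.0947414190\ldots$, the right-hand side of \eqref{eq:D6} is $0.00048914\ldots$. With $c_{5,1}=2.4965992507\ldots$ and $c_{5,3}=0.0736740268\ldots$, the formula \eqref{eq:D5} requires $J=0.0897724\ldots$, and a coarse quadrature of \eqref{eq:J} gives $0.08977$. These checks play no part in the proofs.
\end{remark}

It remains to deduce the last assertion of Theorem \ref{thm:explicit} from the sum rule \eqref{eq:q4}.

\begin{corollary}[Nested six-Bessel integrals]
We have
\begin{align}
N:=\int_0^\infty[K_0(t)]^4\,t\int_0^tI_0(y)[K_0(y)]^3\,y\D y\D t=\frac{c_{6,1}}{20}-\frac{93\zeta(5)}{640},\label{eq:N}
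\end{align}
and Conjecture \ref{conj:MO} is true.
\end{corollary}

\begin{proof}
Write $I=I_0(t)$, $\dot I=\theta I=tI_1(t)$ and $\dot K=\theta K=-tK_1(t)$, so that $K\dot I-\dot KI=1$. Set
\[
X(t):=\int_0^tI_0(y)[K_0(y)]^3\,y\D y,\qquad Y(t):=\int_t^\infty[K_0(y)]^4\,y\D y.
\]
By Fubini's theorem, $N=\av{K^4X}=\av{IK^3Y}$.

Expand $q=sK+s^3u+O(s^5)$. The function $u$ solves $\theta^2u=x(u+\frac83K^3)$, and it is bounded on $(0,\infty)$ by \eqref{eq:bdry}. The function $-\frac83(KX+IY)$ has the same two properties. No non-zero linear combination of $I$ and $K$ is bounded on $(0,\infty)$, so $u=-\frac83(KX+IY)$. The coefficient of $s^6$ in $\av{q^4}$ is therefore $4\av{K^3u}=-\frac{64}3N$. A comparison with \eqref{eq:q4} proves \eqref{eq:N}.

We turn to $M$. The identities $\theta(K^3\dot I)=3K^2\dot K\dot I+xIK^3$ and $\theta(K^3\dot K)=3K^2\dot K^2+xK^4$ show that the two inner integrals in \eqref{eq:M} are $\frac13(X-K^3\dot I)$ and $-\frac13(Y+K^3\dot K)$, respectively. Using $K\dot I-\dot KI=1$ to combine the terms that contain neither $X$ nor $Y$, we find
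\begin{align}
M=\frac83\av{K^2\dot K^2X}+\frac43\av{K\dot K(\dot KI+K\dot I)Y}-\frac13\av{K^4\dot K^2}.\label{eq:M2}
\end{align}
The quartic form
\[
\Theta:=-\frac{(p^2-xq^2)^2}{16}+\frac{xq^3(2p-q)}8
\]
satisfies $\delta\Theta=xp^2q^2-\frac x4q^4$. Substitute the solution $(q,p)=(K+\varepsilon I,\dot K+\varepsilon\dot I)$ of the Bessel equation, and compare the coefficients of $\varepsilon^0$ and $\varepsilon^1$. With $\Theta$ and its partial derivatives evaluated at $(q,p)=(K,\dot K)$, this gives
\[
xK^2\dot K^2=\frac x4K^4+\theta\Theta,\qquad2xK\dot K(\dot KI+K\dot I)=xIK^3+\theta(I\partial_q\Theta+\dot I\partial_p\Theta).
\]
We insert these relations into \eqref{eq:M2} and integrate by parts. There are no boundary terms at $t=0$, because $X$, $\partial_q\Theta$ and $\dot I$ are all $O(t)$ there, and the other factors grow at most logarithmically. Euler's identity $4\Theta=K\partial_q\Theta+\dot K\partial_p\Theta$ then yields
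\begin{align*}
M&=\frac43N+\frac23\av{K^4(I\partial_q\Theta+\dot I\partial_p\Theta)-4IK^3\Theta}-\frac13\av{K^4\dot K^2}\\
&=\frac43N+\av{\frac23K^3\partial_p\Theta-\frac13K^4\dot K^2}.
\end{align*}
Finally, we have the polynomial identity
\[
x\left(\frac23q^3\partial_p\Theta-\frac13p^2q^4\right)=\delta\left[-\frac x{24}p^2q^4-\frac x{20}pq^5+\left(\frac x{60}+\frac{x^2}{24}\right)q^6\right]+x\left(\frac x{20}-\frac1{30}\right)q^6.
\]
At $(q,p)=(K,\dot K)$, the expression in square brackets vanishes at both ends of $(0,\infty)$. Thus
\[
M=\frac43N-\frac{c_{6,1}}{30}+\frac{c_{6,3}}{20}=\frac{c_{6,1}}{30}+\frac{c_{6,3}}{20}-\frac{31\zeta(5)}{160},
\]
by \eqref{eq:N}.
\end{proof}

\end{document}
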